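# A short proof of the Grande–Hani theorem on damped-driven wave turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grande and Hani derived the damped-driven wave kinetic equation, on subcritical time scales, from the cubic Schrödinger equation with additive noise and dissipation. We give a self-contained proof of their two main theorems, for all their scaling laws, tori and regimes. It uses no Feynman diagrams. One induction bounds all moments of the Picard iterates. The stability estimate for the remainder follows from that same bound by varying the noise. One exact formula gives the kinetic term in all regimes.

## 1. The result

### 1.1. Setting

Fix $d\ge2$, $r\in(0,1]$, $\zeta\in[1,2]^d$ and real Schwartz functions $b,c$ on $\mathbb R^d$. For large $L$ put
$$\Lambda=L^{-1}\mathbb Z^d,\qquad \omega_k=\sum_j\zeta_j(k^j)^2,\qquad \gamma_k=(1+\omega_k)^r .$$
We always parametrize the solutions of $k_1-k_2+k_3=k$ by $k_1=k+x$, $k_2=k+x+y$, $k_3=k+y$, and write
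$$\Omega=\omega_{k_1}-\omega_{k_2}+\omega_{k_3}-\omega_k=-2\sum_j\zeta_jx^jy^j,\qquad \chi=1-\mathbf 1_{x=0}-\mathbf 1_{y=0}.$$
The equation of [GH], on the torus of side $L$, is
$$\partial_tu+i\Delta_\zeta u=i\lambda\Big(|u|^2-2L^{-d}\!\int|u|^2\Big)u-\nu(1-\Delta_\zeta)^ru+\sqrt\nu\,\dot\beta .$$
With the normalizations of [GH, §2], its Fourier form is
$$du_k=(i\omega_k-\nu\gamma_k)u_k\,dt+i\lambda\mathcal N(u,u,u)_k\,dt+\sqrt\nu\,b_k\,d\beta_k,\qquad u_k(0)=c_k\eta_k,\tag{1}$$
$$\mathcal N(u,v,v')_k=L^{-d}\sum_{x,y\in\Lambda}\chi\,u_{k_1}\bar v_{k_2}v'_{k_3}.$$
The complex Gaussians $\eta_k$ and complex Brownian motions $\beta_k$ are all independent, with $\mathbb E|\eta_k|^2=1$ and $\mathbb E|\beta_k(t)|^2=2t$.

Since $\mathcal N$ is bounded on $\ell^1(\Lambda)$, equation (1) has a unique maximal solution that is continuous in $\ell^1$. We set $u=0$ after its lifespan. Any other continuation with polynomially bounded fourth moments, as provided by the mass balance, gives the same result.

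Let $g$ solve (1) with $\lambda=0$. Its modes are independent circular Gaussians with variances
$$f_k(t)=c_k^2e^{-2\nu\gamma_kt}+\frac{b_k^2}{\gamma_k}\big(1-e^{-2\nu\gamma_kt}\big).$$
The collision operator is
$$\mathcal K(\phi)(k)=4\pi\int\delta_0(\Omega)\,W_\phi\,dx\,dy,\qquad W_\phi=\phi_{k_1}\phi_{k_2}\phi_{k_3}-\phi_k\phi_{k_2}\phi_{k_3}+\phi_k\phi_{k_1}\phi_{k_3}-\phi_k\phi_{k_1}\phi_{k_2}.$$

Let $\lambda=L^{-\kappa_1}$ and $\nu\asymp L^{-\kappa_2}$ with $\kappa_1,\kappa_2>0$. The kinetic time is $T_{\rm kin}=\lambda^{-2}$. For $T\ge1$ put
$$\rho=\min\big(T,\max(L,T/L)\big).$$
Note that $\sqrt T\le\rho\le T$ and $T/\rho\le L$.

**Theorem.** *There is a set $Z\subset[1,2]^d$ of full measure with the following property. Fix $0<\delta\le\min(1,\kappa_2)$, and let $T\ge1$ satisfy*

- **(H1)** *$T\le L^{2-\delta}$, or else $\zeta\in Z$ and $T\le L^{d-\delta}$;*
- **(H2)** *$\lambda\rho\le L^{-\delta}$.*

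*Then, for every $A$, the solution exists on $[0,T]$ with probability $1-O(L^{-A})$. Moreover, uniformly in $T$ and $k\in\Lambda$,*
$$\mathbb E|u_k(T)|^2=f_k(T)+\lambda^2\int_0^Te^{-2\nu\gamma_k(T-t)}\mathcal K(f(t))(k)\,dt+O\big(\lambda^2+L^{-\delta/4}\lambda^2T\big).\tag{2}$$

**Corollary** ([GH, Theorems 1.1 and 1.2]). *Put $\tau=T/T_{\rm kin}$ and $\varrho=\nu/\lambda^2$. There is $\delta'>0$ such that, under (H1), (H2) and for $T\ge L^{\delta'}$,*
$$\mathbb E|u_k(T)|^2=n_{\rm app}(\tau,k)+O(L^{-\delta'}\tau)$$
*uniformly in $k$, where $n_{\rm app}$ is as follows.*

1. *If $2\kappa_1=\kappa_2$, it is the sum of the first two terms in (2). In the variable $\tau$, this is the first iterate of $\partial_\tau n=\mathcal K(n)-2\varrho\gamma n+2\varrho b^2$, $n(0)=c^2$.*
2. *If $2\kappa_1<\kappa_2$, it is $c_k^2+\tau\mathcal K(c^2)(k)$.*
3. *If $2\kappa_1>\kappa_2$, it is $f_k(T)+O(\varrho^{-1})$.*

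Conditions (H1) and (H2) are those of [GH, Theorem 1.2], where "generic" means almost every $\zeta$, as in [DH1]. They persist when $T$ or $\delta$ is decreased. In [GH, Theorem 1.1] one has $2<2\kappa_1<2+\varepsilon$ and $T\le L^{2\kappa_1-\varepsilon}$, so both hold for small $\delta$. In case 3, the arXiv statement of [GH] misprints the sign of $2\kappa_1-\kappa_2$. We give the version proved in its §4.

### 1.2. Previous work

For $\nu=0$, the onset of the kinetic description was proved by Buckmaster, Germain, Hani and Shatah [BGHS]. Deng and Hani [DH1] and Collot and Germain [CG] came within an arbitrarily small power of $T_{\rm kin}$. Deng and Hani then reached $T_{\rm kin}$ for $d\ge3$ [DH2, DH3]. For the damped-driven model, Dymov and Kuksin [DK] treated truncations of the Picard series.

The result for the true solution is due to Grande and Hani, and theirs is the only proof I know. It has three parts.

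- The iterates are expanded in paired ternary trees. These are estimated in Bourgain spaces with the counting algorithm of [DH1].
- The linearized operator is bounded by a high-order $TT^*$ argument on larger trees, with details referred to [DH1].
- The kinetic term is computed separately for $\varrho\ll1$ and $\varrho\gtrsim1$. This uses an equidistribution theorem of [DH1] and a cancellation between oscillatory kernels.

### 1.3. What is new

The contribution of this paper is the proof, which replaces each of the three parts.

- **Iterates (§3).** We weight each moment by the number of zero-sum blocks into which its wave numbers can be divided. One step of the moment hierarchy is then small in a supremum norm. No trees or counting algorithm are needed, and the noise costs one line.
- **Remainder (§4).** The derivative of the Picard sum with respect to $g$ approximately inverts the linearized equation. We bound it by applying §3 with a larger noise, so no second combinatorial estimate is needed.
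- **Kinetic term (§5).** An exact formula in the time variable treats all regimes at once.

All the arithmetic comes from one elementary exponential sum bound, proved in §2. Only textbook analysis and Itô calculus are used without proof.

Several ingredients have precedents. The lattice counts in Lemma 2 and the parameter $\rho$ correspond to those of [DH1], and Lemma 1 is a circle method estimate of a standard type. Resolvent bounds appear in [LS, CG]. The three cases of Lemma 3 parallel the classification there of graph vertices by their number of free momenta. Hierarchies are a classical route to formal kinetic equations; see [LM]. Approximate inverses of the linearization, estimated by diagrams, appear in [DH2, DH3].

The time range is that of [GH]. We use the damping to control very high frequencies, so we do not reprove the case $\nu=0$.

**Notation.** We write $A\lessapprox B$ if $A\le C_\theta L^\theta B$ for every $\theta>0$. Constants may depend on the fixed data and on the orders of the iterates and moments involved. They never depend on $L$, on times or on wave numbers. Put $\langle k\rangle=(1+|k|^2)^{1/2}$ and $w_k=\langle k\rangle^{-d-1}$. We assume (H1) and (H2) throughout. In particular $\rho\le T\le L^d$.

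## 2. Lattice sums

Define
$$G(s)=\sup_B\,L^{-2d}\Big|\sum_{(x,y)\in B\cap\Lambda^2}e^{is\Omega}\Big|,$$
where $B\subset\mathbb R^{2d}$ ranges over all products of intervals of length at most $1$.

**Lemma 1.** *There is a set $Z$ of full measure such that (H1) implies*
$$\int_S^TG(s)\,ds\lessapprox\langle S\rangle^{-1}+L^{-\delta}\qquad(0\le S\le T).$$

*Proof.* Let $P$ be the power of $2$ with $L\le P<2L$. Write $\|\cdot\|$ for the distance to $\mathbb Z$, and set
$$J(\alpha)=P^{-1}\#\{p\in\mathbb Z:\ |p|\le P,\ \|\alpha p\|\le1/(3P)\}\le3 .$$
Let $I,I'$ be intervals of length at most $P$. Taking differences shows that an arc of $\mathbb R/\mathbb Z$ of length $1/(3P)$ contains $\alpha p$ for at most $PJ(\alpha)$ integers $p\in I$. Hence
$$\Big|\sum_{p\in I,\ p'\in I'}e^{-2\pi i\alpha pp'}\Big|\lesssim\sum_{p\in I}\min\big(P,\|\alpha p\|^{-1}\big)\lesssim J(\alpha)P^2\log P .$$
The sum defining $G$ factors over the $d$ coordinates, so
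$$G(s)\lessapprox\prod_{j=1}^dJ(\zeta_j\alpha),\qquad\alpha=\frac{s}{\pi L^2}.$$

Next we bound $J(\alpha)$ for $\alpha\ge0$. Any two integer solutions $(p,a)$, $(p',a')$ of $|p|\le P$, $|\alpha p-a|\le1/(3P)$ satisfy $|pa'-p'a|\le2/3$, and are therefore proportional. So either $J(\alpha)=1/P$, or all solutions are multiples of one solution $(q,a)$ with $1\le q\le P$. In the second case, counting the multiples gives
$$J(\alpha)\lesssim q^{-1}\big\langle P^2(\alpha-a/q)\big\rangle^{-1}.$$
If $\alpha\le1/(3P)$, then $(q,a)=(1,0)$. Otherwise $1\le a\le2q\alpha$.

Put $H(\alpha)=J(\alpha)\mathbf 1_{\alpha\ge1/(6P)}$. Since $1\le\zeta_j\le2$, we obtain
$$G(s)\lessapprox\langle s\rangle^{-d}+\prod_jH(\zeta_j\alpha).$$
Also, for every $A>0$,
$$\int_0^AH^2\,d\alpha\lesssim\frac A{P^2}+\sum_{q\le P}\frac{2qA}{q^2P^2}\lesssim\frac{A\log P}{P^2}.\tag{3}$$
As $d\ge2$, it remains to show that the function $\Theta(A)=\int_0^A\prod_jH(\zeta_j\alpha)\,d\alpha$ satisfies
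$$L^2\,\Theta(T/L^2)\lessapprox L^{-\delta}.\tag{4}$$

For any $\zeta$, apply Cauchy–Schwarz and (3) to two factors, and bound the others by $3$. This gives $\Theta(A)\lessapprox AL^{-2}$, which proves (4) when $T\le L^{2-\delta}$. That settles $d=2$.

Let $d\ge3$. By (3), $\int_1^2H(\zeta_j\alpha)\,d\zeta_j\lesssim P^{-1}(\log P)^{1/2}$. Thus the mean of $A^{-1}P^d\Theta(A)$ over $\zeta$ is $O((\log P)^{d/2})$. Consequently the series
$$\sum_{P\ge2}\ \sum_{1\le A\le P^d}(\log P)^{-d-2}A^{-1}P^d\,\Theta(A),$$
taken over powers of two, is integrable in $\zeta$. Let $Z$ be the set where it converges. For $\zeta\in Z$ we have $\Theta(A)\lessapprox AL^{-d}$ whenever $1\le A\le P^d$. Taking $A=L^{d-2-\delta}$ proves (4). ∎

**Lemma 2.** *Let $k\in\Lambda$ and $\operatorname{Re}z=1/T$. Then*
$$\sum_{x,y\in\Lambda:\ \chi\ne0}\frac{w_{k_1}w_{k_2}w_{k_3}}{|z\pm i\Omega|}\lessapprox L^{2d}w_k .$$
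*If one of $k_1,k_2,k_3$ is prescribed, the bound is $L^d\rho\,w_k$. If all three are prescribed, it is $Tw_k$.*

*Proof.* Some $|k_i|$ is at least $|k|/3$, so
$$w_{k_1}w_{k_2}w_{k_3}\lesssim w_k\sum_{i<j}w_{k_i}w_{k_j}.\tag{5}$$
This gives the last claim. Now tile $(x,y)$-space by unit cubes. The suprema of $w_{k_i}w_{k_j}$ over the cubes have a bounded sum, uniformly in $k$. So it suffices to bound $\sum|z\pm i\Omega|^{-1}$ on one cube.

Suppose every interval of length $1/T$ contains $\Omega$ for at most $m$ of the points being summed. At most $(L+1)^{2d}$ such disjoint intervals are occupied. Comparison with the harmonic series then bounds the sum by $CmT\log L$. It remains to estimate $m$.

The function $\xi\mapsto\int_{-1}^1(1-|s|)e^{is\xi}ds$ is nonnegative, and is bounded below on $[-1,1]$. Evaluate it at $T(\Omega-\Omega_0)$, where $\Omega_0$ is the centre of the interval, and sum over the cube. By Lemma 1,
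$$m\lesssim\frac{L^{2d}}T\int_0^TG(s)\,ds\lessapprox\frac{L^{2d}}T .$$

Now prescribe one $k_i$, that is, one of $x$, $y$, $x+y$. If $x=0$ or $y=0$ is prescribed, then $\chi\neq0$ leaves at most one point. Otherwise we choose a coordinate to vary:

- if $x$ is prescribed, a coordinate $y^j$ with $x^j\ne0$, and symmetrically if $y$ is prescribed;
- if $x+y$ is prescribed, any coordinate $x^j$.

Fix the other $d-1$ free coordinates. Then $\Omega$ is a nonconstant polynomial of degree at most two, with values in a translate of $2\zeta_jL^{-2}\mathbb Z$. In all cases,
$$m\lesssim L^{d-1}\min(L,\,1+L^2/T)\lesssim L^d\rho/T .\qquad∎$$

## 3. Moments of the Picard iterates

In this section we assume about $b$ and $c$ only that $|b_k|+|c_k|\lesssim w_k$. This freedom is used in §4. Define
$$(\mathcal Ih)_k(t)=\int_0^te^{(i\omega_k-\nu\gamma_k)(t-s)}h_k(s)\,ds,$$
$$u^{(0)}=g,\qquad u^{(n)}=i\lambda\sum_{n_1+n_2+n_3=n-1}\mathcal I\mathcal N\big(u^{(n_1)},u^{(n_2)},u^{(n_3)}\big).$$
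Hölder's inequality, (5) and induction give the crude bound
$$\|u_k^{(n)}(t)\|_{L^p(\mathbb P)}\lesssim(\lambda L^dt)^nw_k\qquad(t\ge0,\ p<\infty).\tag{6}$$
It justifies the exchanges of sums, expectations and Laplace transforms below.

### 3.1. The hierarchy

A *list* $a$ is a finite sequence of entries $e=(n_e,\sigma_e,k_e)\in\mathbb N_0\times\{\pm1\}\times\Lambda$. Its *length* is denoted $|a|$, and its *order* is $\sum n_e$. With $v^+=v$ and $v^-=\bar v$, put
$$M_a(t)=\mathbb E\prod_{e}\big(u^{(n_e)}_{k_e}(t)\big)^{\sigma_e},\qquad\omega_a=\sum_e\sigma_e\omega_{k_e},\qquad\gamma_a=\sum_e\gamma_{k_e},\qquad w_a=\prod_ew_{k_e}.$$
We use two operations on lists.

- A *deletion* $a\to a^\circ$ removes two entries $(0,+,k)$ and $(0,-,k)$. It preserves the order, and $\omega_{a^\circ}=\omega_a$.
- A *splitting* $a\to a'$ replaces an entry $(n,\sigma,k)$ with $n\geq1$ by $(n_1,\sigma,k_1)$, $(n_2,-\sigma,k_2)$, $(n_3,\sigma,k_3)$. Here $n_1+n_2+n_3=n-1$, $k_1-k_2+k_3=k$ and $\chi\ne0$. It lowers the order by one, and $\omega_{a'}=\omega_a+\sigma\Omega$.

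Itô's formula gives
$$(\partial_t-i\omega_a+\nu\gamma_a)M_a=2\nu\sum_{a\to a^\circ}b_k^2M_{a^\circ}+F_a,\qquad F_a=i\lambda L^{-d}\sum_{a\to a'}\sigma\chi M_{a'}.\tag{7}$$

### 3.2. The defect

A set of entries is *neutral* if $\sum\sigma_e=0$ and $\sum\sigma_ek_e=0$. Both operations preserve the neutrality of a list. For a neutral list $a$, let $p(a)$ be the largest number of blocks in a partition of $a$ into nonempty neutral sets. Define the *defect*
$$D(a)=|a|/2-p(a)\ge0 .$$
It vanishes exactly when $a$ consists of neutral pairs. A deleted pair can be restored as a new block, so $D(a^\circ)\ge D(a)$.

The next lemma contains all the combinatorics of the proof.

**Lemma 3.** *Let $a$ be neutral. Let $S_a$ be the set of vectors $\pm\sum_{e\in B}\sigma_ek_e$, where $B$ ranges over the sets of entries of $a$. Every splitting satisfies one of the following:*

1. *$D(a')\ge D(a)+1$;*
2. *$D(a')\ge D(a)$, and one of $k_1,k_2,k_3$ lies in $S_a$;*
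3. *$D(a')\ge D(a)-1$, and all of $k_1,k_2,k_3$ lie in $S_a$.*

*Proof.* Take an optimal partition of $a'$. The three new entries occupy $\ell\in\{1,2,3\}$ of its blocks. Merging these blocks and undoing the splitting gives a neutral partition of $a$. Hence $p(a)\ge p(a')-\ell+1$, that is, $D(a')\ge D(a)+2-\ell$.

If a block contains exactly one new entry, neutrality puts the wave number of that entry in $S_a$. There is one such block when $\ell=2$, and there are three when $\ell=3$. ∎

### 3.3. The moment bound

Let $\widehat M(z)=\int_0^\infty e^{-zt}M(t)\,dt$, and put
$$\mu=\frac{T}{\rho L^d}\le1 .$$

**Proposition 4.** *For every neutral list $a$ of order $n$ and every $z$ with $\operatorname{Re}z=1/T$,*
$$Y_a:=|z-i\omega_a|\,|\widehat M_a(z)|\lessapprox(\lambda\rho)^n\mu^{D(a)}w_a .$$
*The constant depends on $a$ only through $n$ and $|a|$.*

*Proof.* We use induction on $n$, and for fixed $n$ on $|a|$. The empty list has $Y_a=1$. Any other neutral list has $\gamma_a\ge2$, so
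$$|z-i\omega_a+\nu\gamma_a|\ge\max(|z-i\omega_a|,\,2\nu).$$
The Laplace transform of (7) therefore gives
$$Y_a\le|M_a(0)|+\sum_{a\to a^\circ}b_k^2\,Y_{a^\circ}+|\widehat F_a(z)| .$$

The first term vanishes unless $n=0$ and $D(a)=0$, and it is then $O(w_a)$. The second obeys the required bound by induction, since $D(a^\circ)\ge D(a)$ and $b_k^2w_{a^\circ}\lesssim w_a$. The third vanishes if $n=0$. For $n\ge1$, induction gives
$$|\widehat F_a(z)|\lessapprox\lambda(\lambda\rho)^{n-1}L^{-d}\sum_{a\to a'}\frac{\mu^{D(a')}w_{a'}}{|z-i\omega_a-i\sigma\Omega|}.\tag{8}$$
There are boundedly many choices of the split entry and of $n_1,n_2,n_3$, and $\#S_a\le2^{|a|+1}$. Apply the three bounds of Lemma 2 to the three cases of Lemma 3. This yields
$$|\widehat F_a(z)|\lessapprox\lambda(\lambda\rho)^{n-1}\mu^{D(a)}w_a\cdot L^{-d}\big(\mu L^{2d}+L^d\rho+\mu^{-1}T\big).$$
The last factor equals $T/\rho+\rho+\rho$, which is at most $3\rho$. ∎

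We draw two consequences. From now on, $\|\cdot\|$ denotes the norm of the real Banach space $X=C([0,T];\ell^1(\Lambda))$, or the operator norm on it.

**Lemma 5.** *For $n=n_1+n_2\ge2$,*
$$\big|\mathbb E\,u_k^{(n_1)}(T)\overline{u_k^{(n_2)}(T)}\big|\lessapprox\lambda^2T(\lambda\rho)^{n-2}.\tag{9}$$
*For all $n\ge0$ and $p<\infty$,*
$$\big(\mathbb E\|u^{(n)}\|^p\big)^{1/p}\lessapprox L^{3d}(\lambda\rho)^n .\tag{10}$$

*Proof of (9).* Take $a=((n_1,+,k),(n_2,-,k))$. There are no deletions and $M_a(0)=0$, so $\widehat M_a=\widehat F_a/(z+2\nu\gamma_k)$.

A splitting has $D(a')=1$ unless $a'$ consists of two neutral pairs. Since $\chi\ne0$, the latter forces $x=y=0$. Thus (8) and Lemma 2 give
$$|\widehat F_a(z)|\lessapprox\lambda(\lambda\rho)^{n-1}L^{-d}(\mu L^{2d}+T)\lesssim\lambda^2T(\lambda\rho)^{n-2}.$$
Fourier inversion on the line $z=1/T+i\xi$ gives
$$|M_a(T)|\lesssim\int|\widehat F_a(z)|\,|z|^{-1}d\xi .$$
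On $|\xi|\le L^{4dn}$ we use the preceding bound and lose a factor $\log L$. By (6) and Plancherel, $\|\widehat F_a\|_{L^2(d\xi)}\lesssim(\lambda L^{2d})^n$. By Cauchy–Schwarz, the remaining $\xi$ therefore contribute $O(\lambda^n)$, which is acceptable.

*Proof of (10).* For even $p$, apply Proposition 4 at $z=1/T$ to the list with $p/2$ copies of each of $(n,\pm,k)$. This bounds $u_k^{(n)}$ in $L^p(\mathbb P\otimes dt/T)$, where $t\in[0,T]$, by $\lessapprox(\lambda\rho)^nw_k$. Summing over $k$, the function $\|u^{(n)}(t)\|_{\ell^1}$ has norm $\lessapprox L^d(\lambda\rho)^n$ in the same space.

For $n\ge1$, (10) now follows from Hölder's inequality, $T\le L^d$ and
$$\|u^{(n)}\|\le\lambda L^{-d}\sum_{n_1+n_2+n_3=n-1}\int_0^T\prod_{i=1}^3\|u^{(n_i)}(t)\|_{\ell^1}\,dt .$$
For $n=0$, integration by parts gives
$$\sup_{t\le T}|g_k(t)|\le|c_k\eta_k|+2\sqrt\nu\,|b_k|\sup_{t\le T}\Big|\int_0^te^{-i\omega_ks}d\beta_k(s)\Big| .$$
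The last integral is a Brownian motion, so the right side has $L^p$ norm $O(\sqrt T\,w_k)$. Sum over $k$. ∎

## 4. The remainder

Put $U=\sum_{n\le N}u^{(n)}$.

**Proposition 6.** *Given $A$, let $N$ be large enough. Then $u$ exists on $[0,T]$ with probability $1-O(L^{-A})$, and*
$$\sup_k\big|\mathbb E|u_k(T)|^2-\mathbb E|U_k(T)|^2\big|\lesssim L^{-A}.$$

*Proof.* Write $\Phi(u)=i\lambda\mathcal N(u,u,u)$, so that (1) reads $u-\mathcal I\Phi(u)=g$. The real trilinear map $i\lambda\mathcal N$ has norm at most $1$ on $X$. By construction,
$$U-\mathcal I\Phi(U)=g-\mathcal IE,\qquad E=i\lambda\sum_{\substack{n_1,n_2,n_3\le N\\ n_1+n_2+n_3\ge N}}\mathcal N\big(u^{(n_1)},u^{(n_2)},u^{(n_3)}\big).\tag{11}$$
By (10) and (H2), for every $p<\infty$,
$$(\mathbb E\|U\|^p)^{1/p}\lesssim L^{4d},\qquad(\mathbb E\|E\|^p)^{1/p}\lesssim L^{10d-\delta N}.\tag{12}$$

Both $U$ and $E$ are continuous polynomial functions of $g\in X$, of degree at most $6N+3$, and (11) holds for every $g\in X$. Let $U'$ and $E'$ be their derivatives at $g$. Differentiating (11) gives
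$$\big(1-\mathcal I\Phi'(U)\big)U'=1-\mathcal IE' .\tag{13}$$
So $U'$ is an approximate right inverse of the linearized equation. We now bound $U'$ and $E'$.

**Step 1: derivatives in a random direction.** Let $(\tilde\beta_k)$ be an independent copy of $(\beta_k)$, with expectation $\tilde{\mathbb E}$. Set
$$\xi_k(t)=\sqrt\nu\,w_k\int_0^te^{(i\omega_k-\nu\gamma_k)(t-s)}d\tilde\beta_k(s).$$
The process $g+j\xi$ has the law of $g$ with $b_k$ replaced by $(b_k^2+j^2w_k^2)^{1/2}$. Section 3 applies to these coefficients. Hence (12) holds for $U(g+j\xi)$ and $E(g+j\xi)$, for $j=0,\dots,6N+3$.

By Lagrange interpolation, $U'\xi$ and $E'\xi$ are fixed linear combinations of these values. They therefore satisfy the respective bounds in (12).

Fix a large number $B$ and put $K=L^{B+10d}$. By Chebyshev's inequality, for $g$ outside an event of probability $O(L^{-2B})$,
$$\|U\|+(\tilde{\mathbb E}\|U'\xi\|^2)^{1/2}\le K,\qquad\|E\|+(\tilde{\mathbb E}\|E'\xi\|^2)^{1/2}\le KL^{-\delta N}.\tag{14}$$
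In Steps 2 and 3 we fix such a $g$.

**Step 2: operator bounds.** Define $R$ by $\nu R^{2r}=12K^2$, and let $\Pi$ be the projection onto the modes $|k|\le R$. The other modes are damped at rate at least $12K^2$. Since $\|\Phi'(U)\|\le3K^2$,
$$\|\mathcal I(1-\Pi)\|\le\frac1{12K^2},\qquad\|\Phi'(U)\,\mathcal I(1-\Pi)\|\le\frac14 .\tag{15}$$

For the low modes we use the Cameron–Martin representation. Given $h\in X$, define the real Gaussian variable
$$\Xi=\operatorname{Re}\sum_{|k|\le R}\frac1{\sqrt\nu\,w_k}\int_0^T\overline{h_k(s)}\,d\tilde\beta_k(s).$$
Itô's isometry gives
$$\tilde{\mathbb E}[\Xi\,\xi]=\mathcal I\Pi h,\qquad(\tilde{\mathbb E}\,\Xi^2)^{1/2}\le K_1\|h\|,\qquad K_1:=(T/\nu)^{1/2}\langle R\rangle^{d+1}.$$
Thus $U'\mathcal I\Pi h=\tilde{\mathbb E}[\Xi\,U'\xi]$, and likewise for $E'$. Cauchy–Schwarz and (14) give
$$\|U'\mathcal I\Pi\|\le KK_1,\qquad\|E'\mathcal I\Pi\|\le KK_1L^{-\delta N}.\tag{16}$$
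The numbers $K$ and $K_1$ are bounded by powers of $L$ that **do not depend on $N$**.

**Step 3: contraction.** Put
$$\mathcal R=U'\mathcal I\Pi+\mathcal I(1-\Pi),\qquad \mathcal Q(v)=\Phi(U+v)-\Phi(U)-\Phi'(U)v .$$
Then $\|\mathcal R\|\le2KK_1$, and $\|\mathcal Q'(v)\|\le9K\|v\|$ when $\|v\|\le1$. By (11) and (13), the function $u=U+\mathcal Rh$ satisfies
$$u-\mathcal I\Phi(u)-g=\mathcal I\big(h-\Psi(h)\big),$$
where
$$\Psi(h)=E+E'\mathcal I\Pi h+\Phi'(U)\mathcal I(1-\Pi)h+\mathcal Q(\mathcal Rh).$$

Consider the ball $\|h\|\le2KL^{-\delta N}$. For $N$ large we have $\|\mathcal Rh\|\le L^{-B}$ on this ball. By (15) and (16), the Lipschitz constant of $\Psi$ there is at most
$$KK_1L^{-\delta N}+\tfrac14+72K^4K_1^2L^{-\delta N},$$
which is at most $\frac12$ for $N$ large. Also $\|\Psi(0)\|\le KL^{-\delta N}$. So $\Psi$ has a fixed point in the ball. By uniqueness, the solution of (1) exists on $[0,T]$ and satisfies $\|u-U\|\le L^{-B}$.

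**Step 4: the exceptional event.** The sum $\sum_k\bar u_k\mathcal N(u,u,u)_k$ is real. Hence, during the lifespan, Itô's formula gives
$$\|u(t)\|_{\ell^2}^2\le\|u(0)\|_{\ell^2}^2+2\nu t\sum_kb_k^2+2\sqrt\nu\operatorname{Re}\sum_kb_k\int_0^t\bar u_k\,d\beta_k .$$
Stop the process when $\|u\|_{\ell^1}$ reaches a given level. Taking expectations bounds the stopped $\mathbb E\|u(t)\|_{\ell^2}^2$ by $CL^dT$ for $t\le T$. Squaring and using Itô's isometry then bounds the stopped fourth moment by $C(L^dT)^2$. By Fatou's lemma, $\mathbb E|u_k(T)|^4\lesssim L^{4d}$.

Now use Step 3 on the event (14), and Hölder's inequality with (12) on its complement:
$$\big(\mathbb E|u_k(T)-U_k(T)|^2\big)^{1/2}\lesssim L^{-B}+L^{-B/2}L^{4d}.$$
The two second moments therefore differ by $O(L^{8d-B/2})$. Take $B=2A+16d$. ∎

## 5. The kinetic term

Fix $k$ and put
$$m_n(t)=\sum_{n_1+n_2=n}\mathbb E\,u_k^{(n_1)}(t)\overline{u_k^{(n_2)}(t)},\qquad\Gamma=\gamma_{k_1}+\gamma_{k_2}+\gamma_{k_3}+\gamma_k .$$
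Thus $m_0=f_k$.

**Lemma 7.** *We have $m_1=0$, $m_2(0)=0$ and*
$$(\partial_t+2\nu\gamma_k)m_2=4\lambda^2\operatorname{Re}\int_0^t\Sigma(t,s)\,ds,\qquad\Sigma(t,s)=L^{-2d}\sum_{x,y\in\Lambda}e^{is\Omega}e^{-\nu s\Gamma}W_{f(t-s)} .$$

*Proof.* Let $Q_n$ be the sum of $M_a$ over the lists of order $n$ with signs $(+,-,+,-)$ and wave numbers $(k_1,k_2,k_3,k)$. For $n\ge1$ we have $m_n(0)=0$, and (7) gives
$$(\partial_t+2\nu\gamma_k)m_n=2\operatorname{Re}\Big(i\lambda L^{-d}\sum_{x,y}\chi\,Q_{n-1}\Big).\tag{17}$$
At $x=y=0$ the quantity $Q_{n-1}$ is real and contributes nothing. So only $x,y\ne0$ matter, which means that $\{k_1,k_3\}\cap\{k_2,k\}=\emptyset$. For these terms $Q_0=0$, whence $m_1=0$.

For these terms there are also no deletions in the equation for $Q_1$. Splitting its first entry contributes
$$i\lambda\,\mathbb E\big[\mathcal N(g,g,g)_{k_1}\,\bar g_{k_2}g_{k_3}\bar g_k\big]=2i\lambda L^{-d}f_kf_{k_2}f_{k_3}.$$
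Indeed, a term $g_{l_1}\bar g_{l_2}g_{l_3}$ of $\mathcal N$ contributes only if $l_2=k_3$ and $\{l_1,l_3\}=\{k_2,k\}$, and its coefficient $\chi$ is then $1$. If $k_2\ne k$, there are two such terms. If $k_2=k$, there is one, and $\mathbb E|g_k|^4=2f_k^2$.

The other three entries are treated in the same way, each with its sign. Thus
$$(\partial_t-i\Omega+\nu\Gamma)Q_1=-2i\lambda L^{-d}W_{f(t)},\qquad Q_1(0)=0 .$$
Solve this equation and insert the result in (17). Since $W_\phi$ vanishes when $x=0$ or $y=0$, the sum may be extended to all $x,y$. ∎

We need three elementary facts.

**(a)** Any three of $k,k_1,k_2,k_3$ are linear coordinates on $(k,x,y)$-space. So $\phi\mapsto W_\phi$ is a continuous cubic map from $\mathcal S(\mathbb R^d)$ to $\mathcal S(\mathbb R^{3d})$.

**(b)** Since $|\partial^\alpha\gamma|\lesssim\gamma$, each $k$-derivative of $e^{-s\gamma_k}$ is bounded uniformly in $s\ge0$. Hence $f(t)$ and $\nu^{-1}\partial_tf=2(b^2-\gamma f)$ are bounded in $\mathcal S$, uniformly in $t$ and $\nu$.

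**(c)** Let $W\in\mathcal S(\mathbb R^{3d})$ vanish at $x=0$, and put $I_W(s)=\int e^{is\Omega}W\,dx\,dy$. Integrating first in $y$ gives a Fourier transform evaluated at $(2s\zeta_jx^j)_j$. Therefore
$$|I_W(s)|\lesssim\langle k\rangle^{-2}\int|x|\,\langle x\rangle^{-d-2}\langle sx\rangle^{-d-2}dx\lesssim\langle k\rangle^{-2}\langle s\rangle^{-d-1},\tag{18}$$
with a constant controlled by a Schwartz seminorm of $W$. Fourier inversion in $\Omega$ then gives, for real $\phi$,
$$\mathcal K(\phi)(k)=4\operatorname{Re}\int_0^\infty I_{W_\phi}(s)\,ds .\tag{19}$$

**Lemma 8.** *Uniformly in $k$ and $0\le t\le T$,*
$$4\operatorname{Re}\int_0^t\Sigma(t,s)\,ds=\mathcal K(f(t))(k)+O\big(\langle t\rangle^{-2}+L^{-\delta/4}\big).$$

*Proof.* Let $V=e^{-\nu s\Gamma}W_{f(t-s)}$. By (a) and (b), $V$ is bounded in $\mathcal S(\mathbb R^{2d}_{x,y})$, uniformly in $k$ and $0\le s\le t$. Also $\|V-W_{f(t)}\|_{L^1_{x,y}}\lesssim\nu s$. Comparing the Riemann sum with its integral by the mean value theorem gives
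$$|\Sigma(t,s)-I_{W_{f(t)}}(s)|\lesssim\langle s\rangle L^{-1}+\nu s\lesssim\langle s\rangle L^{-\delta}.\tag{20}$$

On a unit cube $B$, apply the fundamental theorem of calculus in each coordinate. This writes $V\mathbf 1_B$ as a superposition of indicators of sub-boxes, with total mass $O(\|V\|_{C^{2d}(B)})$. Summing over the cubes gives
$$|\Sigma(t,s)|\lesssim G(s).\tag{21}$$

Put $S=\min(t,L^{\delta/3})$. By (18), (20) and (21),
$$\Big|\int_0^t\Sigma(t,s)\,ds-\int_0^\infty I_{W_{f(t)}}(s)\,ds\Big|\lesssim\langle S\rangle^2L^{-\delta}+\int_S^tG(s)\,ds+\langle S\rangle^{-2}.$$
The middle term vanishes if $S=t$. Otherwise it is $\lessapprox L^{-\delta/3}$ by Lemma 1. Now use (19). ∎

## 6. Conclusion

*Proof of the Theorem.* Apply Proposition 6 with $A\ge2\kappa_1$ and $N\ge2$. It gives the existence statement, and it allows us to replace $u$ by $U$ with error $O(\lambda^2)$.

In $\mathbb E|U_k(T)|^2$, the terms of total order at least three are $\lessapprox L^{-\delta}\lambda^2T$, by (9) and (H2). The other terms sum to $f_k(T)+m_2(T)$. Lemmas 7 and 8 give
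$$m_2(T)=\lambda^2\int_0^Te^{-2\nu\gamma_k(T-t)}\Big(\mathcal K(f(t))(k)+O\big(\langle t\rangle^{-2}+L^{-\delta/4}\big)\Big)dt .$$
This proves (2). ∎

*Proof of the Corollary.* If $\delta'\le\delta/4$ and $T\ge L^{\delta'}$, the error in (2) is $O(L^{-\delta'}\tau)$. This proves case 1.

In case 2, fact (b) gives $f(t)=c^2+O(\nu T)$ in $\mathcal S$ for $t\le T$. By (a), (18), (19) and $\gamma_k\lesssim\langle k\rangle^2$,
$$e^{-2\nu\gamma_k(T-t)}\mathcal K(f(t))(k)=\mathcal K(c^2)(k)+O(\nu T).$$
We have $\nu T=\varrho\tau$ and $\tau\le(\lambda\rho)^2\le1$. So the main terms of (2) equal $c_k^2+\tau\mathcal K(c^2)(k)+O(\varrho\tau)$. It suffices to require also $\delta'\le\kappa_2-2\kappa_1$.

In case 3, $\mathcal K(f(t))$ is bounded and $\gamma_k\ge1$. So the integral term in (2) is $O(\lambda^2/\nu)=O(\varrho^{-1})$. ∎
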